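\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\BMO}{\mathrm{BMO}^{\sharp}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp and dimension-free BMO-estimates]{Sharp and dimension-free BMO-estimates for Lipschitz functions of commuting operators}
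\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bA$ be a $d$-tuple of commuting self-adjoint elements of a von Neumann algebra and let $f$ be a Lipschitz function on $\R^d$ with values in another von Neumann algebra. We bound $[f(\bA),1\otimes x]$ in the BMO-space of the heat semi-group of $\bA$, with constant $\frac32\sqrt d$, and show that the order $\sqrt d$ is optimal.

For scalar $f$ we introduce a second BMO-space in which the estimate holds with constant $2$ for all $d$. It leads to the bound
\[
\|f(\bB)-f(\bC)\|_p\le c_{abs}\frac{p^2}{p-1}\Lip(f)\Big\|\Big(\sum_{k=1}^d(B_k-C_k)^2\Big)^{\frac12}\Big\|_p
\]
for commuting tuples $\bB$ and $\bC$, with $c_{abs}$ independent of $d$. The corresponding weak $(1,1)$ estimate holds with constant $4\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

Krein's problem asks to what extent the commutator $[f(A),x]$ is controlled by $[A,x]$ when $f$ is a Lipschitz function. There is no such control in the operator norm or in the trace norm \cite{Far}. Potapov and Sukochev \cite{PS} obtained it in $L_p$ for $1<p<\infty$. The best constant has order $p^2/(p-1)$ \cite{CMPS}, and a weak type estimate holds at $p=1$ \cite{CPSZ}. These results were extended to $d$-tuples of commuting operators in \cite{KPSS}, \cite{CMPS} and \cite{CSZ}, with constants that are allowed to depend on $d$.

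The end-point $p=\infty$ was treated by Caspers, Junge, Sukochev and Zanin. Their main theorem \cite[Theorem 1.1]{CJSZ} concerns one self-adjoint operator $A$ in a finite von Neumann algebra and a real Lipschitz function $f$. It bounds $[f(A),x]$ in the BMO-space of a Markov semi-group that is built from both $A$ and $f$. They also consider operator valued functions of several variables, under H\"ormander--Mikhlin conditions on the derivatives up to order $d+3$. For scalar functions of one variable, a BMO-estimate in a space independent of $f$ follows from the later H\"ormander--Mikhlin--Schur theorem \cite{CGPT}. Mei \cite{Mei} recently gave an algebraic proof of that case, and Tian \cite{Tian} proved the weak $(1,1)$ form of the theorem. These criteria require $\lfloor d/2\rfloor+1$ derivatives of the symbol and their constants depend on $d$.

\vspace{0.3cm}

In this paper we assume only the Lipschitz condition, and we determine the role of the dimension. Let $\bA=(A_1,\dots,A_d)$ be commuting self-adjoint elements of a von Neumann algebra $\cM$. Put
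\[
\nabla x=([A_k,x])_{k=1}^d,\qquad Lx=\sum_{k=1}^d[A_k,[A_k,x]],\qquad \cT=(T_t)_{t\ge0}=(e^{-tL})_{t\geq 0}.
\]
Lipschitz constants refer to the Euclidean norm. The column, row and mixed norms $\|\cdot\|_{p,c}$, $\|\cdot\|_{p,r}$, $\|\cdot\|_{RC_p}$ of a tuple are recalled in Section \ref{Sect=Prelim}.

\begin{thm}\label{Thm=A}
Let $\cM$ and $\cN$ be arbitrary von Neumann algebras.
\begin{enumerate}[{\rm (i)}]
\item For every Lipschitz function $f:\R^d\to\cN$ and every $x\in\cM$,
\[
\|[f(\bA),1\otimes x]\|_{\bmo({\rm id}_{\cN}\otimes\cT)}\le\tfrac32\sqrt d\,\Lip(f)\,\|\nabla x\|_{RC_\infty}.
\]
\item There is $c>0$ such that for every $d$ one can find matrices $\bA$, $x$ and a function $f:\R^d\to\R$ with $\Lip(f)\le1$ for which
\[
\|[f(\bA),x]\|_{\bmo(\cT)}\ge c\sqrt d\,\|\nabla x\|_{RC_\infty}>0.
\]
\end{enumerate}
\end{thm}

The semi-group does not depend on $f$, no trace is needed, and operator valued functions need no additional smoothness. The estimate of \cite[Theorem 1.1]{CJSZ} is recovered in Corollary \ref{Cor=Recover}.

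By (ii), the space $\bmo(\cT)$ cannot carry an estimate that is uniform in $d$. We therefore introduce the semi-norm
\[
\|y\|_{\BMO}=\sup\big\{|\tau(y^*Lu)| : u\in L_2(\cM),\ \rk(u)<\infty,\ \rk(u)\|Lu\|_2^2\le1\big\},
\]
where $\rk(u)$ is the trace of the support of $u$. It is dominated by the operator norm and satisfies a John--Nirenberg inequality, both with absolute constants (Theorem \ref{Thm=JN}). We write $\bar\mu_s(y)$ for the mean over $(0,s)$ of the singular value function of $y$.

\begin{thm}\label{Thm=B}
Let $(\cM,\tau)$ be semi-finite, let $f:\R^d\to\mathbb C$ satisfy $\Lip(f)\le1$, let $x\in\cM$ and put $y=[f(\bA),x]$. Then:
\begin{enumerate}[{\rm (i)}]
\item $\|y\|_{\BMO}\le2\|\nabla x\|_{RC_\infty}$, and $\bar\mu_s(y)-\bar\mu_{2s}(y)\le5\|\nabla x\|_{RC_\infty}$ for all $s>0$;
\item $\|y\|_p\le c_{abs}\frac{p^2}{p-1}\|\nabla x\|_{RC_p}$ for $1<p<\infty$, with $c_{abs}$ independent of $d$;
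\item $\|y\|_{1,\infty}\le2\sqrt2\,(\|\nabla x\|_{1,c}+\|\nabla x\|_{1,r})$.
\end{enumerate}
\end{thm}

Each norm of $\nabla x$ above is at most $\sum_k\|[A_k,x]\|_p$, for the corresponding $p$. So for bounded operators Theorem \ref{Thm=B} contains the $L_p$ and weak type commutator bounds quoted above and makes them uniform in $d$. The growth in $p$ is optimal already for $d=1$ \cite{CMPS}. The closest dimension-free results known to us are the $L_p$-bounds for non-commutative Riesz transforms in \cite{JMP} and \cite{GPPR}.

\vspace{0.3cm}

Theorem \ref{Thm=A} (i) is proved by factorizing the variance of $T_t$ through the harmonic oscillator. A different factorization, for the Poisson semi-group on the line, is the basis of \cite{Mei}.

Theorem \ref{Thm=B} rests on a non-commutative version of the obstacle decomposition of Br\'ezis and Strauss \cite{BS}. The idea of using an obstacle problem for dimension-free weak type bounds is due to Ouyang, Spector and Stockdale \cite{OSS}. It has since been developed for commutative Markov generators \cite{CJLL}, \cite{BHV}, and our proof of (iii) follows the scheme of \cite[Section 3.2]{BHV}. In the present setting rank takes the place of the measure of the support. A commutator is not a local operator, but it at most doubles the rank. Rank estimates also drive \cite{Tian}, where they come from Cuculescu's projections. The test elements $Lu$ in the definition of $\BMO$ are modelled on the atoms of \cite{HLMMY}, and our John--Nirenberg inequality has the form found by Bennett, DeVore and Sharpley \cite{BDS}.

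We do not know whether Theorem \ref{Thm=B} extends to operator valued $f$, or whether $\|\nabla x\|_{RC_1}$ suffices on the right hand side of (iii).

\vspace{0.3cm}

\noindent{\bf Structure of the paper.} Section \ref{Sect=Prelim} contains notation and the $L_2$-theory. Theorem \ref{Thm=A} is proved in Section \ref{Sect=Semigroup}. Section \ref{Sect=Obstacle} establishes the obstacle decomposition and the John--Nirenberg inequality, from which Theorem \ref{Thm=B} is derived in Section \ref{Sect=Free}. Lipschitz estimates follow in Section \ref{Sect=Concl}.

\section{Preliminaries}\label{Sect=Prelim}

\subsection{General notations}
When $\cM$ has a normal faithful semi-finite trace $\tau$ we write $L_p=L_p(\cM,\tau)$, with $L_\infty=\cM$. For a tuple $z=(z_1,\dots,z_m)$ put
\[
|z|_c=\Big(\sum_kz_k^*z_k\Big)^{\frac12},\quad |z|_r=\Big(\sum_kz_kz_k^*\Big)^{\frac12},\quad \|z\|_{p,c}=\big\||z|_c\big\|_p,\quad\|z\|_{p,r}=\big\||z|_r\big\|_p .
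\]
We set $\|z\|_{RC_p}=\max(\|z\|_{p,c},\|z\|_{p,r})$ for $2\le p\le\infty$, and $\|z\|_{RC_p}=\inf\{\|a\|_{p,c}+\|b\|_{p,r}:z=a+b\}$ for $1\le p<2$. For $p=2$ all these norms equal $\|z\|_2$. For the pairing $\langle z,w\rangle=\sum_k\tau(w_k^*z_k)$, H\"older's inequality holds for the column norms and for the row norms, hence also between $RC_p$ and $RC_{p'}$. Linear maps on $L_p$ act on tuples entrywise.

The \emph{right support} of a tuple $z$ is the support $e$ of $|z|_c$, and its \emph{left support} is the support of $|z|_r$. We put $\rk(z)=\tau(e)$. This is the rank of $z$ as a column matrix over $\cM$. Rank is subadditive and is not increased by multiplication on either side. For a single operator the two supports have equal trace.

Let $\mu_s(z)$ be the singular value function of $|z|_c$, and set
\[
\bar\mu_s(z)=\frac1s\int_0^s\mu_r(z)\,dr,\quad Q_s(z)=\Big(\frac1s\int_0^s\mu_r(z)^2dr\Big)^{\frac12},\quad\|z\|_{1,\infty}=\sup_{s>0}s\mu_s(z).
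\]
We use the following standard facts; see \cite{FK}. One has $\mu_{s+t}(a+b)\le\mu_s(a)+\mu_t(b)$, and $\mu_s(a)=0$ for $s\ge\rk(a)$. For a projection $e$ one has $\|ze\|_2^2\le\int_0^{\tau(e)}\mu_r(z)^2dr$. Both $\mu_s$ and $\|\cdot\|_p$ are lower semi-continuous for convergence in measure. Finally, $s\bar\mu_s$ is the $K$-functional of $(L_1,L_\infty)$, which in dual form reads
\begin{equation}\label{Eqn=KyFan}
s\bar\mu_s(z)=\sup\{|\langle z,w\rangle|:\|w\|_{\infty,c}\le1,\ \|w\|_{1,c}\le s\}.
\end{equation}

\subsection{The heat semi-group and its BMO-space}
Write $\delta_k=[A_k,\cdot\,]$ and $\dv z=\sum_k\delta_kz_k$, so that $L=\dv\nabla$. These maps are bounded on $\cM$ and on every $L_p$. If $\gamma_t$ is the centred Gaussian measure on $\R^d$ with covariance $2t\cdot I$, then
\begin{equation}\label{Eqn=Gauss}
T_tx=\int_{\R^d}e^{i\langle\zeta,\bA\rangle}xe^{-i\langle\zeta,\bA\rangle}\,d\gamma_t(\zeta).
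\end{equation}
Thus $\cT$ is a Markov semi-group, and it contracts all column and row norms. For a unital completely positive map $\Phi$ put $\Var_\Phi(y)=\Phi(y^*y)-\Phi(y)^*\Phi(y)$. As in \cite{JM} and \cite{CJSZ},
\[
\|y\|_{\bmo(\cT)}=\sup_{t>0}\max\big(\|\Var_{T_t}(y)\|_\infty,\|\Var_{T_t}(y^*)\|_\infty\big)^{\frac12}.
\]
For norm continuous $f:\R^d\to\cN$ we put $f(\bA)=\int f\otimes dE$, where $E$ is the joint spectral measure of $\bA$. The integral is a norm limit of Riemann sums.

\subsection{Double operator integrals}
Let $\cM$ be semi-finite. Left and right multiplication by $E$ define a spectral measure on $\R^d\times\R^d$ acting on $L_2$. We denote its Borel calculus by $\phi\mapsto\cI_\phi$; see \cite{PSW}. The maps $\delta_k$ and $L$ have symbols $\xi_k-\eta_k$ and $|\xi-\eta|^2$. We put $L_2^\circ=(\ker L)^\perp$.

Let $f$ be scalar valued with $\Lip(f)\le1$. The map $\delta_f=[f(\bA),\cdot\,]$ has symbol $f(\xi)-f(\eta)$ and adjoint $\delta_{\bar f}$. Define $\cR=\cR_f:L_2^d\to L_2$ by
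\[
\cR z=\sum_k\cI_{m_k}z_k,\qquad m_k(\xi,\eta)=\frac{(f(\xi)-f(\eta))(\xi_k-\eta_k)}{|\xi-\eta|^2},\qquad m_k(\xi,\xi)=0.
\]
Since $\sum_k|m_k|^2\le1$, the map $\cR$ is a contraction. The ranges of $\cR$ and $\cR^*$ lie in $L_2^\circ$ and $(L_2^\circ)^d$. Comparing symbols gives
\begin{equation}\label{Eqn=Id}
\cR\nabla=\delta_f,\qquad\cR L=\delta_f\dv=\dv\delta_f,\qquad\cR^*L=\nabla\delta_{\bar f}.
\end{equation}
Moreover, for tuples $u$ and $d$-tuples $v$ in $L_2$,
\begin{equation}\label{Eqn=L2}
\|\nabla\delta_fu\|_2\le\|Lu\|_2,\qquad\|\dv v\|_2^2=\sum_{j,k}\langle\delta_jv_k,\delta_kv_j\rangle\le\sum_{j,k}\|\delta_jv_k\|_2^2=:\|\nabla v\|_2^2.
\end{equation}

\begin{lem}\label{Lem=Approx}
Let $x\in\cM$ and $x_t=x-T_tx$. Then $\|T_t\delta_fx\|_\infty\to0$ as $t\to\infty$, so that $\delta_fx_t\to\delta_fx$ in norm. If $\nabla x\in L_p^d$ then $x_t\in L_p$. If $\nabla x\in L_2^d$ then $\delta_fx=\cR\nabla x$.
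\end{lem}

\begin{proof}
Integration by parts in \eqref{Eqn=Gauss} gives $\|\delta_kT_tx\|_\infty\le(\pi t)^{-1/2}\|x\|_\infty$. By the Leibniz rule, $T_t\delta_fx=[f(\bA),T_tx]\to0$ when $f$ is a polynomial. The general case follows by uniform approximation on the joint spectrum. The second claim follows from $x_t=\int_0^tT_s\dv\nabla x\,ds$. For the third, \eqref{Eqn=Id} gives $\delta_fx_t=\cR(1-T_t)\nabla x$. This tends to $\cR\nabla x$ in $L_2$, because $T_t$ tends strongly to the projection onto $\ker L$.
\end{proof}

\section{Semi-group BMO-estimates for vector valued functions}\label{Sect=Semigroup}

For $\xi\in\R^d$ let $\psi_\xi(\zeta)=\pi^{-d/4}e^{-|\zeta-\xi|^2/2}$, and let $P_\xi$ be the projection of $L_2(\R^d)$ onto $\mathbb C\psi_\xi$. We have
\begin{equation}\label{Eqn=Psi}
\langle\psi_\xi,\psi_\eta\rangle=e^{-|\xi-\eta|^2/4},\qquad\int|\zeta-\xi|^2\psi_\xi(\zeta)^2d\zeta=\frac d2.
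\end{equation}
The next lemma divides $(1-P_\xi)\psi_\eta$ by $\eta-\xi$, using operators that do not depend on $\eta$.

\begin{lem}\label{Lem=Osc}
There are bounded operators $B_{\xi,k}$, $1\le k\le d$, on $L_2(\R^d)$ such that for all $\eta\in\R^d$ and all unit vectors $\phi\in L_2(\R^d)$:
\begin{enumerate}[{\rm (i)}]
\item $(1-P_\xi)\psi_\eta=\sum_k(\eta_k-\xi_k)B_{\xi,k}\psi_\eta$;
\item $\sum_k\|B_{\xi,k}^*\phi\|^2\le\frac12$;
\item $\sum_k\big\||\zeta-\xi|B_{\xi,k}^*\phi\big\|^2\le\max(1,\frac d2)$.
\end{enumerate}
\end{lem}

\begin{proof}
By translation we may take $\xi=0$. Let $a_k=\zeta_k+\partial_k$ and $N=\sum_ka_k^*a_k=-\Delta+|\zeta|^2-d$. The Hermite functions diagonalize $N$, with eigenvalues $0,2,4,\dots$ and kernel $\mathbb C\psi_0$. Also $Na_k=a_k(N-2)$ and $a_k\psi_\eta=\eta_k\psi_\eta$. Let $N^{-1}$ be zero on the kernel and put $B_{0,k}=N^{-1}a_k^*$.

Then $\sum_kB_{0,k}a_k=1-P_0$ on Schwartz functions, which gives (i). Next, $\sum_kB_{0,k}B_{0,k}^*=N^{-1}\le\frac12$, which gives (ii) and boundedness. Since $|\zeta|^2\le N+d$, on the span of the Hermite functions we have
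\[
\sum_kB_{0,k}|\zeta|^2B_{0,k}^*\le N^{-1}\sum_ka_k^*(N+d)a_kN^{-1}=(N+d-2)N^{-1}\le\max(1,\tfrac d2).
\]
This gives (iii), by density and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=A} (i)]
Assume $\Lip(f)=1$ and put $y=[f(\bA),1\otimes x]$. Since $y^*=-[f^*(\bA),1\otimes x^*]$, it suffices to show that
\begin{equation}\label{Eqn=Column}
\|\Var_{{\rm id}\otimes T_t}(y)\|_\infty^{\frac12}\le\tfrac32\sqrt d\,\|\nabla x\|_{\infty,c},\qquad t>0.
\end{equation}
We make three reductions. Replacing $(\bA,f,x)$ by $(r\bA,rf(\cdot/r),x/r)$ with $r=2\sqrt t$, we may take $t=\frac14$. Composing $f$ with the nearest point projection onto a large ball, we may take $f$ bounded. Both sides of \eqref{Eqn=Column} are continuous along the norm approximation $n^{-1}\lfloor nA_k\rfloor\to A_k$, so we may take the joint spectrum finite. Let $p_\xi=E(\{\xi\})$.

Let $\cM\subseteq B(H)$ and $\cN\subseteq B(K)$. Define an isometry from $K\otimes H$ to $L_2(\R^d)\otimes K\otimes H$ by $V=\sum_\eta\psi_\eta\otimes1\otimes p_\eta$. By \eqref{Eqn=Psi} we have $({\rm id}\otimes T_{1/4})(b)=V^*(1\otimes b)V$. Hence $\Var_{{\rm id}\otimes T_{1/4}}(y)=Y^*Y$, where
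\[
Y=(1-VV^*)(1\otimes y)V=\sum_{\xi,\eta}(1-P_\xi)\psi_\eta\otimes(f(\xi)-f(\eta))\otimes p_\xi xp_\eta .
\]
Let $F$ be multiplication by $f(\zeta)$ on $L_2(\R^d;K)$. Put $z_k=1\otimes1\otimes[A_k,x]$ and
\begin{gather*}
C_k=\sum_\xi B_{\xi,k}(f(\xi)-F)\otimes p_\xi,\qquad D_k=\sum_\xi B_{\xi,k}\otimes1\otimes p_\xi,\\
W=\sum_\eta(F-f(\eta))\psi_\eta\otimes p_\eta .
\end{gather*}
Write $f(\xi)-f(\eta)=(f(\xi)-F)+(F-f(\eta))$. Lemma \ref{Lem=Osc} (i) and the identity $p_\xi[A_k,x]p_\eta=(\xi_k-\eta_k)p_\xi xp_\eta$ then give
\[
Y=-\sum_kC_kz_kV-\sum_kD_kz_kW.
\]
Since $\|f(\xi)-f(\zeta)\|\le|\xi-\zeta|$, Lemma \ref{Lem=Osc} and \eqref{Eqn=Psi} yield
\[
\Big\|\sum_kC_kC_k^*\Big\|\le\max(1,\tfrac d2),\qquad\Big\|\sum_kD_kD_k^*\Big\|\le\tfrac12,\qquad\|W\|^2\le\tfrac d2.
\]
Therefore $\|Y\|\le(\max(1,\sqrt{d/2})+\frac12\sqrt d)\|\nabla x\|_{\infty,c}$, and \eqref{Eqn=Column} follows.
\end{proof}

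\begin{proof}[Proof of Theorem \ref{Thm=A} (ii)]
For $d=1$ take $A={\rm diag}(0,1)$, $x=e_{12}$ and $f(\xi)=\xi$; both norms equal $1$. A tuple can be padded with zeros, so it remains to treat large even $d$.

We use the Gilbert--Varshamov argument. Let $\wt$ be the Hamming weight on $\mathbb F_2^d$ and $\rho$ the Hamming distance. At most $2^{0.47d}$ vectors have weight $\le d/10$. If $C$ is a uniformly random subspace of dimension $d/2$, then a given non-zero vector lies in $C$ with probability at most $2^{-d/2}$, and the same holds for $C^\perp$. So for large $d$ we may fix $C$ such that all non-zero elements of $C$ and of $C^\perp$ have weight $>d/10$. By counting, we may also fix $a$ with $\rho(a,C^\perp)>d/10$.

Let $H$ be the space of $C^\perp$-periodic functions on $\mathbb F_2^d$. It has the orthonormal basis $\chi_c(\omega)=(-1)^{c\cdot\omega}$, $c\in C$. Let $\sigma_b$ be translation by $b$ and put $A_k=\frac12(1-\sigma_{e_k})$. Then $A_k\chi_c=c_k\chi_c$, so the joint spectrum is $C\subseteq\{0,1\}^d\subseteq\R^d$. Its points are at Euclidean distance more than $\sqrt{d/10}$ from each other. Hence, with $\kappa=\frac12\sqrt{d/10}$, the function $f(c)=\kappa\chi_c(a)$ is $1$-Lipschitz on $C$. Extend it to $\R^d$ with the same constant. Then $f(\bA)=\kappa\sigma_a$.

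Let $x$ be multiplication by $g=\min(\rho(\cdot,C^\perp),d/20)$. Then $\|[A_k,x]\|_\infty\le\frac12$, so $\|\nabla x\|_{RC_\infty}\le\frac12\sqrt d$. Also $[f(\bA),x]=\kappa\sigma_ah$, with $h=g-g(\cdot+a)$. As $\sigma_a$ commutes with $\bA$,
\[
\Var_{T_t}([f(\bA),x])=\kappa^2\big(T_t(h^2)-T_t(h)^2\big).
\]
On multiplication operators we have $T_t(\chi_c)=e^{-t\wt(c)}\chi_c$. So $T_t(\phi)$ is multiplication by $\mathbb E\,\phi(\cdot+X)$, where the coordinates of $X$ are independent and equal $1$ with probability $\frac12(1-e^{-t})$. Choose $t$ so that this probability is $1/40$. Evaluating at $0$, we see that $\|[f(\bA),x]\|_{\bmo(\cT)}$ is at least $\kappa$ times the standard deviation of $h(X)$.

If $\wt(\omega)\le d/20$, then $g(\omega)=\wt(\omega)$ and $g(\omega+a)=d/20$. Thus $h(X)-\wt(X)+d/20$, which is bounded by $2d$, vanishes on the event $\wt(X)\le d/20$. By Hoeffding's inequality the complement of this event has probability at most $e^{-d/800}$. The standard deviation of $h(X)$ is therefore at least
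\[
\tfrac1{40}\sqrt{39d}-2de^{-d/1600}\ge\tfrac17\sqrt d
\]
for large $d$. So $\|[f(\bA),x]\|_{\bmo(\cT)}\ge\frac27\kappa\|\nabla x\|_{RC_\infty}$, as required.
\end{proof}

We now recover the estimate of \cite[Theorem 1.1]{CJSZ}. Let $d=1$ and let $f$ be real with $\Lip(f)\le1$. Then $\cR=\cI_{f^{[1]}}$, with $f^{[1]}$ the divided difference. The semi-group used in \cite{CJSZ} is $\mathcal U=(S_tT_t)_{t\geq 0}$, where $(S_t)_{t\geq 0}$ is the heat semi-group of the operator $f(A)$.

\begin{cor}\label{Cor=Recover}
If $\tau$ is finite, then $\|\cI_{f^{[1]}}z\|_{\bmo(\mathcal U)}\le c_{abs}\|z\|_\infty$ for all $z\in\cM$.
\end{cor}

\begin{proof}
First let $y=\delta_fx$ with $x\in\cM$. We have
\[
\Var_{S_tT_t}(y)=S_t(\Var_{T_t}(y))+\Var_{S_t}(T_ty).
\]
The first term is controlled by Theorem \ref{Thm=A}. By \eqref{Eqn=Gauss}, the second has norm at most $2t\|\delta_fT_ty\|_\infty^2$. To bound this we may assume, as before, that $t=1$ and that the spectrum is finite. Then $\delta_fT_1y=\cI_m([A,x])$, with
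\[
m(\xi,\eta)=(f(\xi)-f(\eta))^2(\xi-\eta)^{-1}e^{-(\xi-\eta)^2}.
\]
The functions $m(\xi,\cdot)$ are bounded in the Sobolev space $H^1(\R)$ by an absolute constant, and $m(\xi,\eta)=\langle m(\xi,\cdot),\frac12e^{-|\cdot-\eta|}\rangle_{H^1}$. This factorization bounds $\cI_m$ on $\cM$. The same applies to $y^*$, so $\|y\|_{\bmo(\mathcal U)}\le c_{abs}\|[A,x]\|_\infty$.

Now take $x=\int_0^s[A,T_rz]\,dr$, so that $[A,x]=z-T_sz$. As $s\to\infty$ we have $y=\cR(z-T_sz)\to\cR z$ in $L_2$. The variances then converge in $L_1$, so the bound passes to the limit.
\end{proof}

\section{An obstacle decomposition and the John--Nirenberg inequality}\label{Sect=Obstacle}

From now on $(\cM,\tau)$ is semi-finite.

\begin{dfn}
For a tuple $y$ in $L_2^m$ or in $\cM^m$ and for $s>0$, put
\[
y^\sharp(s)=s^{-\frac12}\sup\{|\langle y,Lu\rangle|:u\in L_2^m,\ \rk(u)\le s,\ \|Lu\|_2\le1\}.
\]
\end{dfn}

The pairing is defined because a tuple of finite rank in $L_2^m$ belongs to $L_1^m$. For $m=1$ we have $\|y\|_{\BMO}=\sup_sy^\sharp(s)$. The goal of this section is the following theorem.

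\begin{thm}\label{Thm=JN}
\begin{enumerate}[{\rm (i)}]
\item For $y\in\cM$ we have $\|y\|_{\BMO}\le(1+\sqrt2)\|y\|_\infty$.
\item Let $y\in(L_2^\circ)^m$, or let $y\in\cM^m$ with $T_ty\to0$ in norm as $t\to\infty$. Then
\[
\bar\mu_s(y)-\bar\mu_{2s}(y)\le(1+\sqrt2)\,y^\sharp(2s),\qquad s>0.
\]
\item For $y\in(L_2^\circ)^m$ and $1\le p<\infty$ we have $\|y\|_{p,c}\le4p\,\|y^\sharp\|_{L_p(0,\infty)}$.
\end{enumerate}
\end{thm}

We start with a form of Kato's inequality.

\begin{lem}\label{Lem=Kato}
Let $u\in L_1^m$ and $a\in\cM^m$ satisfy $\|a\|_{\infty,c}\le1$ and $\re\langle u,a\rangle=\|u\|_{1,c}$. Then $\re\langle(L+\varepsilon)u,a\rangle\ge0$ for all $\varepsilon\ge0$. The same holds for the row norms.
\end{lem}

\begin{proof}
We have $\re\langle T_tu,a\rangle\le\|T_tu\|_{1,c}\le\|u\|_{1,c}=\re\langle u,a\rangle$. Differentiating at $t=0$ gives $\re\langle Lu,a\rangle\ge0$, and $\re\langle u,a\rangle\ge0$ by assumption.
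\end{proof}

Two decompositions are needed. The first controls the right support of the potential $u$. The second controls both supports and will give the weak type estimate.

\begin{prop}\label{Prop=Obstacle}
Let $w\in(L_1\cap L_2)^m$ and $\lambda,\varepsilon>0$. In each of the following two cases there are $g,u\in(L_1\cap L_2)^m$ with $w=g+(L+\varepsilon)u$ and with the stated properties. Here $e$ and $e'$ are the right and left supports of $u$.
\begin{enumerate}[{\rm (i)}]
\item $\|g\|_{\infty,c}\le\lambda$, $\|g\|_{1,c}\le\|w\|_{1,c}$ and $\tau(e)\le\|w\|_{1,c}/\lambda$.
\item $\|g\|_2^2\le\lambda M$ and $\tau(e)+\tau(e')\le M/\lambda$, where $M=\|w\|_{1,c}+\|w\|_{1,r}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathbb B_c$ and $\mathbb B_r$ be the unit balls of $\cM^m$ for $\|\cdot\|_{\infty,c}$ and $\|\cdot\|_{\infty,r}$. Put $K=\lambda\mathbb B_c\cap L_2^m$ in case (i), and $K=\lambda(\mathbb B_c+\mathbb B_r)\cap L_2^m$ in case (ii). The set $K$ is convex and contains $0$. It is closed in $L_2^m$ because the two balls are weak-$*$ compact.

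The operator $\Lambda=L+\varepsilon$ is bounded, positive and invertible on $L_2^m$. Let $g$ be the point of $K$ nearest to $w$ for the equivalent Hilbert norm $\langle\Lambda^{-1}\cdot,\cdot\rangle^{1/2}$, and put $u=\Lambda^{-1}(w-g)$. Then
\begin{equation}\label{Eqn=Var}
\re\langle u,k\rangle\le\re\langle u,g\rangle,\qquad k\in K.
\end{equation}

Take the polar decompositions $u_j=\alpha_j|u|_c=|u|_r\beta_j$ of $u$ as a column and as a row. Thus $|\alpha|_c=e$, $|\beta|_r=e'$, $\alpha=e'\alpha e$ and $\beta=e'\beta e$. The projections $e_n=\chi_{(1/n,\infty)}(|u|_c)$ and $e_n'=\chi_{(1/n,\infty)}(|u|_r)$ have finite trace. Apply \eqref{Eqn=Var} to $k=\lambda\alpha e_n$ in case (i) and to $k=\lambda(\alpha e_n+e_n'\beta)$ in case (ii). Letting $n\to\infty$, we obtain respectively
\[
\lambda\|u\|_{1,c}\le\re\langle u,g\rangle,\qquad\qquad\lambda(\|u\|_{1,c}+\|u\|_{1,r})\le\re\langle u,g\rangle .
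\]
In particular $u\in L_1^m$, and so $g=w-\Lambda u\in L_1^m$.

Write $g=\lambda(a+b)$ with $a\in\mathbb B_c$ and $b\in\mathbb B_r$, where $b=0$ in case (i). H\"older's inequality now forces $\re\langle u,a\rangle=\|u\|_{1,c}$, and in case (ii) also $\re\langle u,b\rangle=\|u\|_{1,r}$. It follows that
\[
\big\|(a-\alpha)|u|_c^{1/2}\big\|_2^2=\tau(|a|_c^2|u|_c)-2\re\langle u,a\rangle+\|u\|_{1,c}\le0.
\]
Hence $ae=\alpha$. In case (ii) we get $e'b=\beta$ in the same way.

\emph{Case} (i). From $e|a|_c^2e=e$ and $|a|_c\le1$ we get $|a|_ce=e$. Thus $\lambda\tau(e)\le\|g\|_{1,c}$. If $a=\omega|a|_c$ is the polar decomposition, then $\omega e=ae=\alpha$, so Lemma \ref{Lem=Kato} applies to $\omega$. It gives
\[
\|g\|_{1,c}=\langle g,\omega\rangle=\re\langle w,\omega\rangle-\re\langle\Lambda u,\omega\rangle\le\|w\|_{1,c}.
\]

\emph{Case} (ii). Lemma \ref{Lem=Kato}, applied to $a$ and to $b$, gives $\re\langle\Lambda u,g\rangle\ge0$. Therefore $\|g\|_2^2\le\re\langle w,g\rangle\le\lambda M$. Next, $e'ge=\lambda(\alpha+\beta)$. Put $v=e_n'ue_n$, and consider the bounded positive operators $h=|u|_c^{-1}e_n$ and $h'=|u|_r^{-1}e_n'$. Then $e_n'\alpha e_n=vh$ and $e_n'\beta e_n=h'v$, and
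\[
\langle vh,h'v\rangle=\|h'^{1/2}vh^{1/2}\|_2^2\ge0.
\]
Consequently
\[
\|e_n'\alpha e_n\|_2^2+\|e_n'\beta e_n\|_2^2\le\lambda^{-2}\|e_n'ge_n\|_2^2\le M/\lambda .
\]
By normality of $\tau$ the left hand side increases to $\tau(e)+\tau(e')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=JN}]
(i) Let $\|y\|_\infty\le1$. Let $u=\alpha|u|\in L_2$ have rank at most $s$, with right and left supports $e$ and $e'$. Put $y_1=(1-e')y(1-e)$. Then $\|y-y_1\|_2\le\sqrt{2s}$. For $|\theta|=1$ the operator $\alpha+\theta y_1$ is a contraction to which Lemma \ref{Lem=Kato} applies. So $|\langle Lu,y_1\rangle|\le\re\langle Lu,\alpha\rangle\le\sqrt s\,\|Lu\|_2$. Adding the two contributions proves (i).

(ii) Let $w$ be as in \eqref{Eqn=KyFan}, so that $\|w\|_2\le\sqrt s$. Apply Proposition \ref{Prop=Obstacle} (i) with $\lambda=\frac12$. Then $\|2g\|_{\infty,c}\le1$, $\|2g\|_{1,c}\le2s$ and $\rk(u)\le2s$. Also $\|g\|_2^2\le s/2$, whence
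\[
\|Lu\|_2\le\|(L+\varepsilon)u\|_2=\|w-g\|_2\le(1+2^{-1/2})\sqrt s.
\]
By \eqref{Eqn=KyFan} and the definition of $y^\sharp$,
\[
|\langle y,w\rangle|\le s\bar\mu_{2s}(y)+(1+\sqrt2)\,s\,y^\sharp(2s)+|\langle y,\varepsilon u\rangle|.
\]
The last pairing equals $\langle\varepsilon(L+\varepsilon)^{-1}y,w-g\rangle$. Here $w-g$ is bounded in $(L_1\cap L_2)^m$ uniformly in $\varepsilon$. By hypothesis, $\varepsilon(L+\varepsilon)^{-1}y=\int_0^\infty e^{-t}T_{t/\varepsilon}y\,dt$ tends to $0$ in $L_2^m$ or in $\cM^m$ as $\varepsilon\to0$. So that pairing tends to $0$. Take the supremum over $w$.

(iii) We have $\bar\mu_s(y)\le s^{-1/2}\|y\|_2\to0$ as $s\to\infty$. Iterating (ii) therefore gives $\mu_s(y)\le\bar\mu_s(y)\le(1+\sqrt2)\sum_{j\ge1}y^\sharp(2^js)$. Hence
\[
\|y\|_{p,c}\le\frac{1+\sqrt2}{2^{1/p}-1}\|y^\sharp\|_p\le\frac{1+\sqrt2}{\log2}\,p\,\|y^\sharp\|_p\le4p\,\|y^\sharp\|_p.\qedhere
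\]
\end{proof}

\section{Dimension-free estimates for commutators}\label{Sect=Free}

Fix $f:\R^d\to\mathbb C$ with $\Lip(f)\le1$. The link with the previous section is the inequality
\begin{equation}\label{Eqn=Rank}
\rk(\delta_fu)\le2\rk(u),
\end{equation}
which holds for every tuple $u$.

\begin{lem}\label{Lem=Local}
Let $s>0$.
\begin{enumerate}[{\rm (i)}]
\item If $u\in L_2$ has rank at most $s$, and $z\in L_2^d$ or $z\in\cM^d$, then
\[
|\langle z,\nabla\delta_{\bar f}u\rangle|\le\sqrt{2s}\,\big(Q_s(|z|_c)^2+Q_s(|z|_r)^2\big)^{\frac12}\|Lu\|_2.
\]
\item If $u\in L_2^d$ has rank at most $s$, and $w\in L_2$, then
\[
|\langle w,\dv\delta_fu\rangle|\le4\sqrt s\,Q_s(w)\|Lu\|_2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $e$ and $e'$ be the right and left supports of $v=\delta_{\bar f}u$. Both have trace at most $2s$, by \eqref{Eqn=Rank}. Since $(1-e')(\delta_kv)(1-e)=0$, we have
\[
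\langle z,\nabla v\rangle=\langle ze,(\nabla v)e\rangle+\langle e'z,(\nabla v)(1-e)\rangle .
\]
So $|\langle z,\nabla v\rangle|\le(\|ze\|_2^2+\|e'z\|_2^2)^{1/2}\|\nabla v\|_2$. Now $\|ze\|_2^2\le2sQ_s(|z|_c)^2$ and $\|e'z\|_2^2\le2sQ_s(|z|_r)^2$, while $\|\nabla v\|_2\le\|Lu\|_2$ by \eqref{Eqn=L2}.

(ii) Let $v=\delta_fu$, with column polar decomposition $v_k=\alpha_k|v|_c$ and right support $e$. Then $\|\alpha\|_2^2=\tau(e)\le2s$. Put $D=\dv v$. By \eqref{Eqn=L2} we have $\|D\|_2\le\|\nabla v\|_2\le\|Lu\|_2$, and so $\|De\|_1\le\sqrt{2s}\,\|Lu\|_2$.

The remaining part is $D(1-e)=-\sum_k\alpha_k|v|_cA_k(1-e)$. Its rank may be large, but we can estimate its trace norm. Indeed,
\[
\sum_k\big\||v|_cA_k(1-e)\big\|_2^2=\sum_{j,k}\|v_jA_k(1-e)\|_2^2=\sum_{j,k}\|(\delta_kv_j)(1-e)\|_2^2\le\|\nabla v\|_2^2 ,
\]
so the Cauchy--Schwarz inequality gives $\|D(1-e)\|_1\le\|\alpha\|_2\|\nabla v\|_2$. Altogether $\|D\|_1\le2\sqrt{2s}\,\|Lu\|_2$.

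Truncate $|w|$ at the level $\mu_s(w)$. This gives $w=w'+w''$ with $\|w'\|_2\le\sqrt s\,Q_s(w)$ and $\|w''\|_\infty\le\mu_s(w)\le Q_s(w)$. Hence $|\langle w,D\rangle|\le(1+2\sqrt2)\sqrt s\,Q_s(w)\|Lu\|_2$.
\end{proof}

\begin{prop}\label{Prop=Lp}
For $1<p<\infty$ and $z\in(L_2\cap L_p)^d$ we have
\[
\|\cR z\|_p\le c_{abs}\frac{p^2}{p-1}\|z\|_{RC_p}.
\]
\end{prop}

\begin{proof}
Let first $p\ge4$, and let $w\in L_2\cap L_p$. By \eqref{Eqn=Id}, we have $\langle\cR z,Lu\rangle=\langle z,\nabla\delta_{\bar f}u\rangle$ for $u\in L_2$, and $\langle\cR^*w,Lu\rangle=\langle w,\dv\delta_fu\rangle$ for $u\in L_2^d$. So Lemma \ref{Lem=Local} says that
\[
(\cR z)^\sharp(s)\le\sqrt2\,\big(Q_s(|z|_c)^2+Q_s(|z|_r)^2\big)^{\frac12},\qquad(\cR^*w)^\sharp(s)\le4Q_s(w).
\]
Hardy's inequality in $L_{p/2}(0,\infty)$ gives $\|s\mapsto Q_s(b)\|_p\le\sqrt2\,\|b\|_p$. By Theorem \ref{Thm=JN} (iii),
\begin{equation}\label{Eqn=Two}
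\|\cR z\|_p\le c_{abs}\,p\,\|z\|_{RC_p},\qquad\|\cR^*w\|_{p,c}\le c_{abs}\,p\,\|w\|_p .
\end{equation}

Both bounds extend to $2\le p\le4$. For the second this is the Riesz--Thorin theorem, since columns form a corner of $M_d(\cM)$. For the first, let $\epsilon_1,\dots,\epsilon_d$ be independent random signs. For $G\in L_p(\{\pm1\}^d;L_p)$ put $\widehat G=(\mathbb E\,\epsilon_kG)_k$. Then $|\widehat G|_c^2\le\mathbb E\,G^*G$ and $|\widehat G|_r^2\le\mathbb E\,GG^*$, so $\|\widehat G\|_{RC_p}\le\|G\|_p$. Thus $G\mapsto\cR\widehat G$ is bounded by an absolute constant for $p=2$ and $p=4$, and hence in between. Take $G=\sum_k\epsilon_kz_k$ and apply the non-commutative Khintchine inequality \cite{LP}, which gives $\|G\|_p\le c_{abs}\|z\|_{RC_p}$ for $2\le p\le4$.

The adjoints of the entries of $\cR_f^*w$ are the entries of $\cR_{\bar f}^*(w^*)$. So the second bound in \eqref{Eqn=Two} also holds for the row norm. Finally, for $1<p<2$ and $w\in L_2\cap L_{p'}$,
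\[
|\langle\cR z,w\rangle|\le\|z\|_{RC_p}\|\cR^*w\|_{RC_{p'}}\le c_{abs}\,p'\,\|z\|_{RC_p}\|w\|_{p'} .\qedhere
\]
\end{proof}

\begin{prop}\label{Prop=Weak}
For $z\in(L_1\cap L_2)^d$ we have $\|\cR z\|_{1,\infty}\le2\sqrt2\,(\|z\|_{1,c}+\|z\|_{1,r})$.
\end{prop}

\begin{proof}
Let $M=\|z\|_{1,c}+\|z\|_{1,r}>0$ and fix $s,\varepsilon>0$. The contractions $\cR_\varepsilon=\cR L(L+\varepsilon)^{-1}$ converge strongly to $\cR$ as $\varepsilon\to0$. Decompose $z=g+(L+\varepsilon)u$ by Proposition \ref{Prop=Obstacle} (ii), with $\lambda=4M/s$. By \eqref{Eqn=Id},
\[
\cR_\varepsilon z=\cR_\varepsilon g+\delta_f\dv u.
\]
Since $\dv u=(\sum_kA_ku_k)e-e'(\sum_ku_kA_k)$, its rank is at most $\tau(e)+\tau(e')\le s/4$. By \eqref{Eqn=Rank}, the rank of $\delta_f\dv u$ is at most $s/2$. Therefore
\[
\mu_s(\cR_\varepsilon z)\le\mu_{s/2}(\cR_\varepsilon g)\le(2/s)^{\frac12}\|g\|_2\le(2\lambda M/s)^{\frac12}=2\sqrt2\,M/s.
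\]
Let $\varepsilon\to0$ and use lower semi-continuity of $\mu_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=B}]
(i) If $u\in L_2$ has finite rank, then $u\in L_1$, and the trace property gives $\langle y,Lu\rangle=\langle\nabla x,\nabla\delta_{\bar f}u\rangle$. By Lemma \ref{Lem=Local} (i) we get $y^\sharp(s)\le2\|\nabla x\|_{RC_\infty}$ for all $s$. By Lemma \ref{Lem=Approx}, Theorem \ref{Thm=JN} (ii) applies to $y$. This gives the second estimate, since $2(1+\sqrt2)<5$.

(ii) Let $c_p$ be the constant in Proposition \ref{Prop=Lp}. By \eqref{Eqn=Id} we have $\|\delta_fb\|_p\le c_p\|\nabla b\|_{RC_p}$ for $b\in L_2\cap L_p$. Since $\delta_f$ and $\nabla$ are bounded on $L_p$, this holds for all $b\in L_p$. If $\nabla x\in L_p^d$, Lemma \ref{Lem=Approx} allows us to take $b=x_t$. Then
\[
\|\delta_fx_t\|_p\le c_p\|(1-T_t)\nabla x\|_{RC_p}\le2c_p\|\nabla x\|_{RC_p}.
\]
As $\delta_fx_t\to y$ in operator norm, and hence in measure, the same bound holds for $y$.

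(iii) If the right hand side is finite, then $\nabla x\in(L_1\cap\cM)^d\subseteq L_2^d$. So $y=\cR\nabla x$ by Lemma \ref{Lem=Approx}, and Proposition \ref{Prop=Weak} applies.
\end{proof}

\section{Conclusions for Lipschitz estimates}\label{Sect=Concl}

Let $\bB$ and $\bC$ be two $d$-tuples, each consisting of commuting self-adjoint elements of $\cM$. Put $|\bB-\bC|=(\sum_k(B_k-C_k)^2)^{1/2}$. Part (iii) below is a dimension-free form, for tuples, of the logarithmic estimate of Aleksandrov and Peller; compare \cite[Section 7]{CJSZ}.

\begin{cor}
Let $f:\R^d\to\mathbb C$ satisfy $\Lip(f)\le1$. Then, with constants independent of $d$:
\begin{enumerate}[{\rm (i)}]
\item $\|f(\bB)-f(\bC)\|_p\le c_{abs}\frac{p^2}{p-1}\big\||\bB-\bC|\big\|_p$ for $1<p<\infty$;
\item $\|f(\bB)-f(\bC)\|_{1,\infty}\le4\sqrt2\,\big\||\bB-\bC|\big\|_1$;
\item $\|f(\bB)-f(\bC)\|_\infty\le(1+5\lceil\log_2n\rceil)\big\||\bB-\bC|\big\|_\infty$ if $\cM=M_n(\mathbb C)$.
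\end{enumerate}
\end{cor}

\begin{proof}
In $\cM\otimes M_2(\mathbb C)$ take $A_k=B_k\otimes e_{11}+C_k\otimes e_{22}$ and $x=1\otimes e_{12}$. Then $y=[f(\bA),x]=(f(\bB)-f(\bC))\otimes e_{12}$. Both $|\nabla x|_c$ and $|\nabla x|_r$ have the singular values of $|\bB-\bC|$. So (i) and (ii) follow from Theorem \ref{Thm=B}.

For (iii) use the unnormalized trace and let $j=\lceil\log_2n\rceil$. By Theorem \ref{Thm=B} (i),
\[
\|y\|_\infty=\bar\mu_1(y)\le\bar\mu_{2^j}(y)+5j\big\||\bB-\bC|\big\|_\infty .
\]
Finally, $\bar\mu_{2^j}(y)\le2^{-j/2}\|y\|_2\le n^{-1/2}\|\nabla x\|_2\le\big\||\bB-\bC|\big\|_\infty$.
\end{proof}

\end{document}
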